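\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\av}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
\begin{document}
\title{Pion form factor and dilepton production in a hot pion gas
through order $T^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time-like pion electromagnetic form factor in a pion gas is derived
through order $T^3$, without a model for the $\rho$ meson and without an
expansion in the invariant mass. The pion mass is counted as comparable to
$T$. At order $T^2$ the form factor is multiplied by $1-\epsilon/2$, where
$\epsilon$ is the vector--axial mixing parameter. This corrects the one-loop
result of Song, Lee and Ko. At order $T^3$ there are exactly two
contributions. One is fixed by the three-pion amplitude of the axial current
and cancels in the inclusive dilepton rate. The other is fixed by $\omega$
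decay amplitudes and survives. Near the $\rho$ peak the first correction to
vector--axial mixing is therefore of order $T^3$, and it is proportional to
the square of the $\omega\pi$ transition form factor.
\end{abstract}
\maketitle

Lepton pairs leave a heavy ion collision without rescattering, so their
spectrum records the vector current correlator of the hot matter. Below
1 GeV this correlator is dominated by the $\rho$ meson, whose change with
temperature is closely tied to the restoration of chiral symmetry
\cite{review}.

Only a small part of this change is known independently of models. Dey,
Eletsky and Ioffe showed that at order $T^2$ the vector and axial
correlators mix with strength $\epsilon=T^2/6f_\pi^2$ \cite{dei}. At
space-like momenta the next correction is of order $T^4$ \cite{ei}. The term
linear in the pion density has been analyzed with chiral reduction formulas
\cite{syz}. The process $\rho\pi\to\omega$ is included in hadronic models
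\cite{rg}, and Mallik and Sarkar found that it changes the residue of a
zero-width $\rho$ pole \cite{ms}.

The form factor that governs pion--pion annihilation is less well under
control. Song, Lee and Ko computed it at one loop in the hidden gauge model,
for massless pions, and found a strong suppression near the resonance
\cite{slk}. Song and Koch added the pion mass and further graphs \cite{sk}.
The best model-independent result is that of one-loop chiral perturbation
theory \cite{glp}. It is restricted to low invariant mass and reaches the
$\rho$ only through a unitarization ansatz.

In this paper we obtain both the form factor and the dilepton rate through
order $T^3$, to all orders in the interactions at the scale of the $\rho$
mass. The results, Eqs.~(\ref{main}) and (\ref{pi}), contain only vacuum
amplitudes. To our knowledge, the complete $T^3$ terms have not been given
before. The separation of soft from energetic pions that we use has
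precedents at $T=0$ \cite{hard,fjp}.

We consider isospin-symmetric two-flavor QCD at zero chemical potential. The
photon is at rest in the bath, with $q=(M,{\bf 0})$, $s=M^2$ and
$M\lesssim1$ GeV. In vacuum the isovector current defines
\begin{equation}
\langle\pi^a(p_1)\pi^b(p_2)|V^i_\mu|0\rangle
=i\varepsilon^{iab}r_\mu F_\pi(s),\qquad r=p_2-p_1 .
\end{equation}
The thermal form factor $F_T$ is defined in the same way from the retarded
three-point function. One takes the residue at the two pion poles and
divides by the square roots of the residues of the pion propagators.

We count $T$ and $m_\pi$ as small quantities of order $\delta$. The scales
$M$ and $4\pi f_\pi$, and the masses and widths of broad resonances
including the $\rho$, are of order one and are called hard. Bose factors at
hard energies are exponentially small and are dropped. Logarithms of
$\delta$ are not shown in error estimates.

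The derivation is an expansion by regions \cite{regions}, applied to all
graphs of the most general chirally invariant lagrangian for pions and
heavier hadrons. Its one dynamical assumption is that vacuum amplitudes vary
only on hard scales once their pion singularities and the pole of the narrow
$\omega$ meson are separated. The $\eta$ can be reached from the isovector
current only with two soft pions and does not enter at our order.

A thermal pion line represents forward scattering on the bath \cite{fwd}.
With $n$ the Bose function and $k_0=\sqrt{{\bf k}^2+m_\pi^2}$, we write
\begin{equation}
\av{g(k)}=\int\!\frac{d^3k\;n(k_0)}{(2\pi)^32k_0}\,[g(k)+g(-k)],\qquad
\epsilon=\frac{2\av{1}}{f_\pi^2},\qquad
\bar n=\int\!\frac{d^3k}{(2\pi)^3}\,n(k_0).
\end{equation}
Thus $\epsilon=O(\delta^2)$, and the density of one charge state is
$\bar n=O(\delta^3)$. Odd powers of $k$ average to zero. An odd power
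multiplied by a logarithm does not. For a hard pion of energy $E$ we have
$\ln(-2p\cdot k-i0)-\ln(2p\cdot k)=-i\pi$, so that
\begin{equation}
\av{-2p\cdot k\,\ln(-2p\cdot k-i0)}
=2\pi i\int\!\frac{d^3k\;n(k_0)}{(2\pi)^32k_0}\,p\cdot k=i\pi E\,\bar n .
\label{log}
\end{equation}

We now determine which graphs contribute, leaving the $\omega$ pole for
later. When a point source decays into two light particles, the singular
configurations consist of a hard subgraph, two jets of pions collinear to
$p_1$ and $p_2$, and soft pions \cite{regions}. The hard subgraph is
contracted to a vertex, which is at most of order one.

A collinear line carrying soft momentum has virtuality
$p\cdot k\sim\delta$, and a collinear loop has measure $\delta^2$. Every
vertex in a jet is at most of order $\delta$, because chiral symmetry
requires two derivatives or a quark mass. Soft lines, thermal or not, count
as $\delta^{-2}$, soft loops as $\delta^4$, and purely soft vertices as
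$\delta^2$. The numbers of loops, lines and vertices obey $L_c=I_c-V_c$ and
$L_s=I_s-V_s$. A region is therefore at most of order
\begin{equation}
\delta^{\,2L_c-I_c+V_c}\;\delta^{\,4L_s-2I_s+2V_s}=\delta^{\,L_c+2L_s}.
\label{count}
\end{equation}
A collinear loop through which no soft momentum flows has only the scale
$m_\pi^2$ and is smaller still. Through order $\delta^3$, the temperature
dependence thus comes from a single soft line and at most one collinear
loop.

The soft line can be treated as a background field. We write the chiral
field as $\Phi=(\sigma,\vec\pi)$ with $\Phi^2=f_\pi^2$, so that the
lowest-order currents are $\vec V_\mu=\vec\pi\times\partial_\mu\vec\pi$ and
$\vec A_\mu=\sigma\partial_\mu\vec\pi-\vec\pi\partial_\mu\sigma$. We then
extract from all fields the axial rotation generated by
$\vec\pi\to\vec\pi+\vec\theta\sigma$,
$\sigma\to\sigma-\vec\theta\cdot\vec\pi$, where $f_\pi\vec\theta$ is the
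soft pion. Since $\theta$ is on shell, no term linear in the remaining
fields is generated. For any chirally invariant lagrangian,
\begin{align}
{\cal L}&\to{\cal L}+\partial_\mu\vec\theta\cdot\vec A^\mu
+O\big(\vec\theta\times\partial\vec\theta,\ (\partial\theta)^2,\
m_\pi^2\theta\big),\label{rotL}\\
\vec V_\mu&\to\vec V_\mu+\vec\theta\times\vec A_\mu
+\tfrac12\vec\theta\times(\vec\theta\times\vec V_\mu)+O(\partial\theta).
\label{rotV}
\end{align}
The term $\vec\theta\times\partial\vec\theta$ vanishes when the two fields
are contracted, since the contraction is diagonal in isospin. The other
omitted terms in Eq.~(\ref{rotL}) are of order $\delta^2$.

By $G$ parity, a jet vertex with one $\theta$ has at least three collinear
legs, and so it requires a collinear loop. Soft exchange between the two
jets then has $L_c\geq2$ and is of order $\delta^4$. Three classes of graphs
remain.

First, both ends of the soft line may lie on the hard vertex, which can be
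expanded in $k$. The linear term averages to zero, and the quadratic term is
of order $\delta^4$. The constant term follows from Eq.~(\ref{rotV}) with
$\theta^c\theta^{c'}\to\delta^{cc'}\epsilon/2$:
\begin{equation}
F^{(1)}=-\frac{\epsilon}{2}\,F_\pi(s).
\label{f1}
\end{equation}

Second, both ends may lie on one outgoing pion. Each end supplies a factor
$p\cdot k$. The self-energy therefore consists of a polynomial term of order
$\delta^4$ and a bubble proportional to
$\av{(p\cdot k)^2\ln(-p^2-2p\cdot k-i0)}$. The pole moves by $O(\delta^4)$.
The derivative of the bubble with respect to $p^2$ could be of order
$\delta^3$, but on shell it is proportional to $\av{p\cdot k}=0$. Hence
\begin{equation}
F^{(2)}=O(\delta^4).
\end{equation}

Third, one end may lie on the hard vertex and the other on a jet. The
current absorbs a thermal pion $\pi^c(k)$ through the term
$\vec\theta\times\vec A$ and creates three hard pions. Two of them,
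$\pi^d(l_1)$ and $\pi^e(l_2)$, are collinear and rescatter into
$\pi^a(p_1)\pi^c(k)$. At leading power $l_1=xp_1$ and $l_2=\bar xp_1$, with
$\bar x=1-x$. The cubic part of $\vec A_\mu$ is
$[\vec\pi(\vec\pi\cdot\partial_\mu\vec\pi)
-\frac12\vec\pi^2\partial_\mu\vec\pi]/f_\pi$. Inserted in Eq.~(\ref{rotL}),
it gives Weinberg's amplitude \cite{wein} for the rescattering,
\begin{equation}
\frac{2p_1\cdot k}{f_\pi^2}\,W^{ca;de},\qquad
W^{ca;de}=\delta^{ca}\delta^{de}-x\,\delta^{cd}\delta^{ea}
-\bar x\,\delta^{ce}\delta^{da}.
\label{W}
\end{equation}

The hard vertex is $\varepsilon^{icj}/f_\pi$ times the chiral limit of the
amplitude that describes $\tau\to3\pi\nu$,
\begin{align}
\langle\pi^d(l_1)\pi^e(l_2)\pi^b(l_3)|A^j_\mu|0\rangle
={}&\delta^{de}\delta^{bj}J_\mu(l_1,l_2;l_3)
+\delta^{eb}\delta^{dj}J_\mu(l_2,l_3;l_1)\nonumber\\
&+\delta^{db}\delta^{ej}J_\mu(l_1,l_3;l_2).
\end{align}
We need it at $l_3=p_2$ and $(l_1+l_2)^2=0$, on the edge of the Dalitz plot.
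It is finite there, because a two-pion channel has no pion pole. Current
conservation makes it proportional to $r_\mu$, so we can define two
functions of $x$ and $s$ by
\begin{equation}
J_\mu(xp_1,\bar xp_1;p_2)=-\frac{ir_\mu}{f_\pi}\,u(x),\qquad
J_\mu(\bar xp_1,p_2;xp_1)=\frac{ir_\mu}{f_\pi}\,w(x).
\label{uw}
\end{equation}

Including the symmetry factor, the collinear loop acts on the product of the
two vertices as
\begin{equation}
\frac1{32\pi^2}\int_0^1\!dx\,\big[C(x)-\ln(-2p_1\cdot k-i0)\big].
\label{bubble}
\end{equation}
Here $C(x)$ is independent of $k$ and contains the ultraviolet divergence.
It drops out because Eq.~(\ref{W}) is odd in $k$. The logarithm is averaged
with Eq.~(\ref{log}).

For the isospin sum, we contract the three terms of $W$ with the hard vertex
and remove the common factor $i\varepsilon^{iab}r_\mu/f_\pi^2$. They give
\begin{equation}
-3u+w(x)+w(\bar x),\qquad x\,[u+w(\bar x)],\qquad \bar x\,[u+w(x)].
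\end{equation}
Their sum integrates to $2H(s)$, where
\begin{equation}
H(s)=\int_0^1\!dx\,\big[(2-x)\,w(x)-u(x)\big].
\label{H}
\end{equation}
The integrand is bounded, since the end points are soft-pion limits, so the
overlap with the soft region is of higher order. The jet contributes
$iE_1\bar nH/16\pi f_\pi^4$. Adding the other jet and using $E_1+E_2=M$, we
find
\begin{equation}
F^{(3)}=\frac{iM\bar n}{16\pi f_\pi^4}\,H(s).
\label{f3}
\end{equation}

It remains to include the $\omega$. For $M-m_\omega=O(\delta)$, the
absorption or emission of a soft pion leads to an $\omega$ propagator of
order $\delta^{-1}$. The amplitudes for $\gamma^*\pi\to\omega$ and
$\omega\to3\pi$ each contain a Levi-Civita tensor and vanish linearly with
the soft momentum. The graph with the soft pion at both ends of the $\omega$
line is thus of order $\delta^3$. The $\omega$ may instead decay into three
hard pions, two of which are collinear and rescatter. The Levi-Civita tensor
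then costs a further factor $\delta$ after azimuthal averaging, and that
graph is of order $\delta^4$.

For an $\omega$ nearly at rest, the two amplitudes are summarized by the
vertex
\begin{equation}
{\cal L}_\omega=M\,(\nabla\pi^c\times\boldsymbol\omega)\cdot{\bf X}^c .
\end{equation}
In an external field coupled as ${\bf v}^c\cdot{\bf V}^c$, the source is
${\bf X}^c=F_{\omega\pi}(s)\,{\bf v}^c$. For a pair of hard pions, it is
$\langle\pi^a\pi^b|{\bf X}^c|0\rangle=i\varepsilon^{cab}\,{\bf r}\,h(s)$.
Here $F_{\omega\pi}$ is the usual $\omega\to\pi^0\gamma^*$ transition form
factor, and $2h$ is the invariant $\omega\to3\pi$ amplitude with one pion
soft. Both can be continued in $s$ by dispersion relations \cite{skn}.

We contract the $\omega$ and the thermal pion, and use the angular average
${\bf k}^2\delta_{ij}-k_ik_j\to\frac23{\bf k}^2\delta_{ij}$. The induced
interaction is
\begin{equation}
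\tfrac13M^2K\,{\bf X}^c\cdot{\bf X}^c,\qquad
K=\av{\frac{{\bf k}^2}{m_\omega^2-im_\omega\Gamma_\omega-(q+k)^2}} .
\label{K}
\end{equation}
Its cross term gives
\begin{equation}
F^{(4)}=\tfrac23M^2K\,F_{\omega\pi}(s)\,h(s).
\end{equation}
Away from the $\omega$ mass, $K$ is of order $\delta^4$. Near it, with
$d=m_\omega-M-i\Gamma_\omega/2$,
\begin{equation}
K=\frac{d}{4\pi^2M}\int_{m_\pi}^\infty\!dk_0\,
\frac{|{\bf k}|^3\,n(k_0)}{d^2-k_0^2}+O(\delta^4),
\label{Knear}
\end{equation}
which is of order $\delta^3$.

The sum of all contributions is
\begin{equation}
F_T=\Big(1-\frac\epsilon2\Big)F_\pi
+\frac{iM\bar n}{16\pi f_\pi^4}\,H
+\frac23M^2K\,F_{\omega\pi}\,h+O(\delta^4).
\label{main}
\end{equation}
At order $T^2$ the suppression is the same at every invariant mass. Changes
of shape and phase begin at order $T^3$.

We first test Eq.~(\ref{main}) in chiral perturbation theory. The one-loop
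thermal correction of Ref.~\cite{glp} is
$[(s-4m_\pi^2)\Delta J_0+4\Delta F_\beta]/6f_\pi^2$. Its tadpole is
$\Delta F_\beta=-\av1$, and its bubble tends to $\Delta J_0=-2\av1/s$ for
$M\gg T$. The result is $-\epsilon/2$, as in Eq.~(\ref{f1}).

At lowest order $J_\mu(l_1,l_2;l_3)=-2i(l_{3\mu})_\perp/f_\pi$, where $\perp$
denotes the part transverse to the total momentum. Then $u=1$, $w=x$ and
$H=-1/3$. For massless pions we obtain the two-loop term
\begin{equation}
F^{(3)}=-\frac{i\,\zeta(3)\,MT^3}{48\pi^3f_\pi^4},\qquad
T\ll M\ll4\pi f_\pi .
\label{twoloop}
\end{equation}

This coefficient can be recomputed without the rotation. With
$\sigma=(f_\pi^2-\vec\pi^2)^{1/2}$, the vector current is exactly bilinear,
and the massless four-pion vertex keeps Weinberg's form off shell. The tree
graphs for $V\pi^c\to\pi^d\pi^e\pi^b$ with a hard exchanged pion reproduce
only the two $w$ terms of the hard vertex. The vertex correction therefore
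contributes $\int dx\,(2-x)x=2/3$ to $H$.

The vertex inside a jet, however, is now
$(2p\cdot k\,W^{ca;de}+p^2\delta^{ca}\delta^{de})/f_\pi^2$, and
$W^{ca;de}\delta^{ca'}\delta^{de}=2\delta^{aa'}$. By Eqs.~(\ref{log}) and
(\ref{bubble}), the cross term in the self-energy adds
$iE\bar n\,p^2/8\pi f_\pi^4$ to the inverse propagator. Each leg thus
acquires the factor $1-iE\bar n/16\pi f_\pi^4$, which contributes $-1$ to
$H$. The total is again $-1/3$, although it is distributed differently among
the graphs.

We next compare with the hidden gauge model, where
$m_\rho^2=2g^2f_\pi^2$ and $F_\pi=m_\rho^2/(m_\rho^2-s)$ at tree level. At
order $T^2$, the photon--$\rho$ coupling, the vertex tadpole and the wave
function factor of Ref.~\cite{slk} contribute $-\frac12$, $-\frac5{24}$ and
$+\frac13$ times $\epsilon F_\pi$. The direct photon coupling gives
$-\epsilon/8$, and the other graphs kept there are of order $T^4$. The sum,
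\begin{equation}
\big(1-\tfrac38\epsilon\big)F_\pi-\tfrac18\epsilon ,
\label{old}
\end{equation}
agrees with Eq.~(\ref{f1}) only at $s=0$.

The difference comes from the graph with two internal $\rho$ lines. It was
dropped in Ref.~\cite{slk} and treated approximately in Ref.~\cite{sk}. Both
lines have small virtuality, so each can be replaced by
$\vec\rho_\mu=-(g/m_\rho^2)\,\vec\pi_s\times\partial_\mu\vec\pi$, with
$\vec\pi_s$ the soft pion. This field is a pure gradient for constant
$\vec\pi_s$. The Yang--Mills coupling to the hard field $\vec R_\mu$ then
reduces to
\begin{equation}
-g\,\partial_\mu\vec R_\nu\cdot(\vec\rho^{\,\mu}\times\vec\rho^{\,\nu})
\to-\frac{g^3\av1}{m_\rho^4}\,\partial_\mu\vec R_\nu\cdot
(\partial^\mu\vec\pi\times\partial^\nu\vec\pi)
=-\frac{\epsilon s}{8m_\rho^2}\;
g\vec R_\nu\cdot(\vec\pi\times\partial^\nu\vec\pi).
\end{equation}
In the last step we integrated by parts and put the pions on shell. The
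graph contributes
$-\epsilon sF_\pi/8m_\rho^2=-\frac18\epsilon(F_\pi-1)$. It is not suppressed
near the resonance, and adding it to Eq.~(\ref{old}) gives exactly
$(1-\epsilon/2)F_\pi$.

The factor $1-\epsilon/2$ is the thermal counterpart of the chiral logarithm
of hard-pion chiral perturbation theory \cite{hard}. For that vacuum
logarithm, a partly numerical three-loop calculation of the scalar form
factor found a small nonfactorizing term \cite{cprst}. We have not
re-examined that calculation, and we do not use the factorization of vacuum
logarithms. In Eq.~(\ref{main}), $F_\pi$ is the physical form factor, and
Eq.~(\ref{f1}) is a double-soft limit fixed by current algebra. Since
$p\cdot k\sim MT$ must be small on the hadronic scale, our result does not
extend to $M\to\infty$ at fixed $T$.

We turn to dilepton production. Write the retarded correlator of $V^3$ at
${\bf q}=0$ as $\delta_{ij}M^2\Pi_T$. For massless leptons, the isovector
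contribution to the rate is
\begin{equation}
\frac{dR}{d^4q}=\frac{\alpha^2}{\pi^3}\,n(M)\,{\rm Im}\,\Pi_T .
\end{equation}
At complex $q_0$ no hard line can approach its mass shell. There are then no
jets, and only the expansion of the hard vertex in $k$ remains. Its
coefficients are vacuum amplitudes, which by our assumption continue
smoothly to the real axis except for the $\omega$ pole. The constant term
follows from Eq.~(\ref{rotV}) and is the mixing of Ref.~\cite{dei}. The
linear term averages to zero. The $\omega$ pole is given by the
${\bf v}\cdot{\bf v}$ term of Eq.~(\ref{K}). Hence
\begin{equation}
\Pi_T=(1-\epsilon)\,\Pi_V+\epsilon\,\Pi_A
+\frac23\,K\,F_{\omega\pi}^2+O(\delta^4),
\label{pi}
\end{equation}
where $\Pi_V$ and $\Pi_A$ are the transverse vacuum correlators. The last
term contains the complex square of $F_{\omega\pi}$. It is of order $T^3$ in
a window of width $O(\delta)$ around $m_\omega$, which contains the $\rho$
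peak. Outside this window it is of order $T^4$, consistent with
Ref.~\cite{ei}.

Unitarity gives two checks of Eq.~(\ref{main}) against Eq.~(\ref{pi}). The
first concerns $H$, which changes $|F_T|^2$ but is absent from $\Pi_T$.
Consider the graph in which one current creates two pions with amplitude
$F_\pi$ and the other creates three. Let $z$ be the virtuality of the line
leading to the collinear bubble
$B(z)=\av{-2p\cdot k\ln(-z-2p\cdot k-i0)}$. For each $k$, ${\rm Im}\,B$ is
constant on $|z|<2p\cdot k$ and vanishes outside, so it is even in $z$. Also
$B(0)$ is purely imaginary. Up to a common factor, the cuts through the
single line and through the bubble are
\begin{align}
2\pi\,{\rm Re}\,[F_\pi^*HB(0)]
&=-2\pi\,{\rm Im}\,B(0)\;{\rm Im}(F_\pi^*H),\\
-2\int\!dz\;{\rm Im}\,B(z)\;{\rm Re}\,\frac{H^*F_\pi}{z+i0}
&=+2\pi\,{\rm Im}\,B(0)\;{\rm Im}(F_\pi^*H).
\end{align}
They cancel. The term $F^{(3)}$ only moves strength between the two-pion and
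three-pion channels.

The second check concerns the $\omega$. In the elastic approximation
${\rm Im}\,\Pi_V=|F_\pi|^2/48\pi$ and
${\rm Im}\,F_{\omega\pi}=M^2F_\pi^*h/48\pi$. Through $F^{(4)}$, the two-pion
channel changes by
$\frac43\,{\rm Im}\,F_{\omega\pi}\,{\rm Re}(KF_{\omega\pi})$. The channel
with a real $\omega$, which includes its Dalitz decay, adds
$\frac23|F_{\omega\pi}|^2\,{\rm Im}\,K$. The sum is
$\frac23\,{\rm Im}(KF_{\omega\pi}^2)$, as Eq.~(\ref{pi}) requires.

A rate taken proportional to $|F_T|^2$, as in Ref.~\cite{slk}, is therefore
incomplete in three ways. It omits $\epsilon\,{\rm Im}\,\Pi_A$, it omits the
real $\omega$ channel, and it keeps the $H$ term, which cancels.

To estimate the new terms we use $\rho$ dominance. In the hidden gauge
model, with $s_{ij}=(l_i+l_j)^2$,
\begin{equation}
J(l_1,l_2;l_3)=-\frac i{f_\pi}
\big[F_\pi(s_{13})(l_3-l_1)+F_\pi(s_{23})(l_3-l_2)-l_3\big]_\perp .
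\end{equation}
This gives $2u=(1+x)F_\pi(xs)+(1+\bar x)F_\pi(\bar xs)-1$ and
$2w=(1+x)F_\pi(xs)-\bar x$, so that
\begin{equation}
H(s)=\frac1{12}-\frac12\int_0^1\!dx\;x(1+x)\,F_\pi(xs).
\end{equation}
With $\Gamma_\rho/m_\rho=0.19$, we have $H\simeq-0.7-1.0i$ and
$F_\pi\simeq5.3i$ at the peak.

Likewise $F_{\omega\pi}=g_\omega F_\pi/g$ and
$h=g_\omega gF_\pi/m_\rho^2$, where $g_\omega\simeq14$ GeV$^{-1}$ is the
$\omega\rho\pi$ coupling. The $\omega$ terms then amount to one insertion of
the $\rho$ self-energy $\frac23g_\omega^2M^2K$. For massless pions and
$|d|\ll T$, Eq.~(\ref{Knear}) gives $K=-dT^2/24M$. For degenerate zero-width
$\rho$ and $\omega$ mesons, the $\rho$ residue then changes by the fraction
$-g_\omega^2T^2/72$. This is the effect found in Ref.~\cite{ms}, which
Eq.~(\ref{pi}) extends to the physical width and pion mass without assuming
$\rho$ dominance.

For $f_\pi=93$ MeV and $m_\pi=138$ MeV, $\epsilon$ is about $0.06$, $0.19$
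and $0.32$ at $T=100$, $150$ and $180$ MeV. At 150 MeV, $F^{(3)}$ and
$F^{(4)}$ are each at most about two percent of $F_\pi$ near the peak.
Through order $\delta^3$, the peak of the form factor is then lowered by
about 10\% and that of the rate by about 20\%.

These figures are the values of the terms derived here. They are not a full
prediction at such a temperature. The remainder contains a collisional
self-energy of order $\delta^4$ divided by $m_\rho\Gamma_\rho$, and the
neglected Bose factor $n(M/2)$ is already $0.08$ at 150 MeV. Neither is
negligible close to the phase transition. The terms of order $\delta^4$
involve further vacuum amplitudes, and we have not determined them.

In summary, chiral symmetry and power counting fix the thermal pion form
factor through order $T^3$ in terms of vacuum amplitudes, across the $\rho$
resonance. The leading suppression factor is $1-\epsilon/2$, which the hidden
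gauge model reproduces once an omitted graph is restored. Of the two terms of
order $T^3$, collinear rescattering changes the form factor but cancels in
the dilepton rate. The $\omega$ term survives and gives the first correction
to vector--axial mixing in the region of the $\rho$ peak.

\end{document}
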